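# A short proof of the corrected Legendre functor theorem for open mechanical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Weisbart and Yassine state that open Lagrangian and Hamiltonian systems form categories LagSy and HamSy, and that the Legendre transformation is a functor between them preserving paths of motion. The second assertion is false as printed: Nahari and Strobl showed that the maps it produces need not be Poisson. We give a short proof of the first assertion in full, and of a sharp correction of the second. The Legendre transformation preserves composition, identities and paths of motion on all of LagSy, and it lands in HamSy exactly on the subcategory of systems whose legs have integrable horizontal distributions. The proof rests on one identity in linear algebra and on the tangent functor. We also show that no other choice of maps, symplectic forms or Hamiltonians on the cotangent bundles can rescue the printed statement.

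## 1. Background and results

### 1.1 Definitions

Manifolds and maps are smooth. A *decoration* of a manifold $M$ is a pair $a_M=(b_M,F_M)$ consisting of a covariant 2-tensor and a real function. We use two types:

- *Lagrangian type:* $(g,V)$, with $g$ symmetric.
- *Hamiltonian type:* $(\omega,H)$, with $\omega$ a closed 2-form.

The tensors may be degenerate. Thus decorations of either type can be added, subtracted and pulled back.

A *system* from $B$ to $A$ is a span $A\leftarrow X\to B$ of surjective submersions between manifolds with decorations of the same type. We call $X$ the *apex*, $A$ and $B$ the *feet*, and the two maps the *legs*. No compatibility between the three decorations is required. Two systems with the same feet are identified if some diffeomorphism of their apexes preserves the decorations and commutes with the legs.

The *composite* of $A\leftarrow X\to Z$ and $Z\leftarrow Y\to B$ is $A\leftarrow P\to B$, where

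$$
P=X\times_ZY,\qquad a_P=\pi_X^*a_X+\pi_Y^*a_Y-\pi_Z^*a_Z. \tag{1}
$$

This is the formula of [BWY, Theorems 3.10 and 3.11, §4.1]. The systems studied there are the following.

- In **LagSy**, the apex and feet are Riemannian and the legs are Riemannian submersions. A *path of motion* is a solution of the Euler–Lagrange equations of $\frac12g(v,v)-V$ on the apex. Every smooth minimizer of the action is such a solution.
- In **HamSy**, the apex and feet are symplectic and the legs are Poisson maps. A *path of motion* is an integral curve of the Hamiltonian vector field $v_H$ on the apex.

Our conventions are $\omega(v_H,\cdot)=dH$ and $\{G,H\}=\omega(v_G,v_H)$. The cotangent bundle $\pi:T^*M\to M$ has tautological form $\lambda=p_i\,dq^i$ and symplectic form $-d\lambda$.

For a Riemannian manifold, let $\flat:TM\to T^*M$ be $v\mapsto g(v,\cdot)$, and let $\sharp=\flat^{-1}$. The *Legendre transformation* $\mathscr L$ of [BWY, §5] replaces each manifold $(M,g,V)$ of a system in LagSy by

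$$
(T^*M,\,-d\lambda,\,H),\qquad H(\eta)=\tfrac12 g(\sharp\eta,\sharp\eta)+V(\pi\eta),
$$

and each leg $f$ by

$$
Kf=\flat\circ Tf\circ\sharp .
$$

### 1.2 What was known

Baez, Weisbart and Yassine state that LagSy and HamSy are categories [BWY, Theorem 4.2], and that $\mathscr L:\mathrm{LagSy}\to\mathrm{HamSy}$ is a functor preserving paths of motion [BWY, Theorem 5.5]. Their argument uses the generalized span categories of Weisbart and Yassine [WY]. I know of no other proof. The later framework of Abeje-Stine and Weisbart [AW] concerns kinematics.

There are two problems with the argument in [BWY].

**The map $Kf$ need not be Poisson.** Call a Riemannian submersion $f$ *flat* if its horizontal distribution $(\ker Tf)^\perp$ is involutive. Nahari and Strobl proved that $Kf$ is Poisson if and only if $f$ is flat [NS, Proposition 6.1], and noted that this corrects [BWY].

For example, project $\mathbb R^3$, with metric $dx^2+dy^2+(dz-x\,dy)^2$, onto the Euclidean $(x,y)$-plane. This is a Riemannian submersion, but

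$$
Kf=(x,\;y,\;p_x,\;p_y+xp_z),\qquad \{p_x,\;p_y+xp_z\}=-p_z\ne0 .
$$

So $\mathscr L$ does not send the system $\mathbb R^2\leftarrow\mathbb R^3\to\mathrm{pt}$ into HamSy. **Theorem 5.5 of [BWY] is therefore false as printed, and what we prove is a correction of it.**

**The legs do not determine the tensor on a fibre product.** The proof of [BWY, Theorem 4.2] relies on "span tightness" [BWY, Theorem 3.12]. This requires the tensor in (1) to be the only one making both projections Riemannian submersions, or both Poisson maps. That already fails when $Z$ is a point:

- On $\mathbb R\times\mathbb R$, every metric with inverse matrix $\begin{pmatrix}1&c\\c&1\end{pmatrix}$, $|c|<1$, makes both projections Riemannian submersions.
- On $T^*\mathbb R\times T^*\mathbb R$, every form $dq^1\wedge dp_1+dq^2\wedge dp_2+c\,dq^1\wedge dq^2$ makes both projections Poisson.

Composition must therefore be specified by formula (1), and the category axioms need a different proof.

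### 1.3 Results

**Theorem A.** *Under composition (1), the systems of Lagrangian type form a category $\mathbf L$, and those of Hamiltonian type form a category $\mathbf H$. These contain* LagSy *and* HamSy*, respectively, as subcategories.*

**Theorem B.**

1. *The Legendre transformation is a functor $\mathscr L:\mathrm{LagSy}\to\mathbf H$. All its values have symplectic apex and feet.*
2. *For every system $S$ in* LagSy*, the map $\gamma\mapsto\flat\dot\gamma$ is a bijection from the paths of motion of $S$ to the integral curves of $v_H$ on the apex of $\mathscr LS$. Its inverse is $c\mapsto\pi\circ c$. In particular, it preserves the position at time zero.*
3. *The system $\mathscr LS$ lies in* HamSy *if and only if both legs of $S$ are flat. Such systems form a subcategory $\mathrm{LagSy}_{\mathrm{flat}}$ containing every object, and*
$$\mathscr L:\mathrm{LagSy}_{\mathrm{flat}}\longrightarrow\mathrm{HamSy}$$
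*is a functor preserving paths of motion.*

Theorem A contains [BWY, Theorem 4.2] in full. Parts 1 and 2 of Theorem B prove, with no added hypothesis, everything in [BWY, Theorem 5.5] except the false claim that the legs are always Poisson. Part 3 proves the printed statement on the largest subcategory where it is true. That subcategory contains all systems whose feet have dimension at most one, including the spring–mass chains of [BWY].

One might hope to keep both original categories by choosing better legs than $Kf$. This is impossible.

**Theorem C.** *There is a surjective Riemannian submersion $X\to Z$ of closed manifolds for which no Poisson map $T^*X\to T^*Z$ exists, whatever symplectic forms are placed on these two manifolds. Hence no functor $\mathrm{LagSy}\to\mathrm{HamSy}$ replaces all apexes and feet by their cotangent bundles.*

### 1.4 What is new, and why the proof is simpler

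The argument in [BWY] needs the theory of $\mathcal F$-pullbacks and a relative Darboux theorem, which is proved using Frobenius' theorem and a normal form near a symplectic submanifold. It then computes in coordinates on fibre products and checks the potentials and Hamiltonians separately. The details of the Riemannian case are left to the reader, and the key isomorphism $T^*(X\times_ZY)\cong T^*X\times_{T^*Z}T^*Y$ is asserted without proof.

Three observations replace all of this.

1. Once degenerate tensors are allowed, the category axioms follow from cancellation in (1).
2. One identity, (3) below, proves nondegeneracy and the condition on the legs, in the Riemannian and symplectic cases together.
3. In velocity variables, the Legendre transformation is the tangent functor together with an additive, natural operation on decorations. It therefore preserves (1) automatically.

To my knowledge, this proof, the corrected functor statements, the counterexamples to span tightness and Theorem C are new. The flatness criterion is due to [NS]; we reprove it in §3.3. Span categories go back to Bénabou [Be], and the use of decorations is in the spirit of Fong [F]. The form $\theta_g$ and the energy $E$ in §3.1 are classical [AM, Chapter 3].

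Sections 2 and 3 contain the whole proof of Theorems A and B and use only elementary calculus on manifolds. Section 4 proves Theorem C and is not needed for them.

## 2. Proof of Theorem A

Let $f:X\to Z$ and $h:Y\to Z$ be surjective submersions. Locally they are projections $U\times U_1\to U$ and $U\times U_2\to U$, so $P=X\times_ZY$ is locally $U\times U_1\times U_2$. Consequently $P$ is a submanifold of $X\times Y$, the maps $\pi_X$, $\pi_Y$, $Tf$ and $Th$ are surjective submersions, and

$$
TP=TX\times_{TZ}TY. \tag{2}
$$

### 2.1 The category axioms

Isomorphisms of two composable spans induce a diffeomorphism of their fibre products that preserves the legs and each term of (1). So composition is well defined.

Take three composable systems with apexes $X,Y,W$ and intermediate feet $Z,Z'$. Both bracketings give the manifold of compatible triples $(x,y,w)$, with the same legs. Omitting pullback symbols, both give it the decoration

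$$
a_X+a_Y+a_W-a_Z-a_{Z'} .
$$

The system $Z\xleftarrow{\rm id}Z\xrightarrow{\rm id}Z$, decorated throughout by $a_Z$, is an identity. Indeed $X\times_ZZ\cong X$ carries $a_X+a_Z-a_Z=a_X$, and likewise on the other side. Thus $\mathbf L$ and $\mathbf H$ are categories.

### 2.2 A common description of the legs

Let $b_X,b_Z$ be both Riemannian or both symplectic, and let $f:X\to Z$ be smooth. At a point of $X$, write $f$ also for the differential, and define its adjoint by

$$
b_X(f^\dagger z,x)=b_Z(z,fx).
$$

**Lemma 1.** *The map $f$ is a Riemannian submersion, respectively a Poisson map, if and only if $ff^\dagger=1$ at every point.*

*Proof.* For a Riemannian submersion, horizontal lifting satisfies the equation defining $f^\dagger$, so $ff^\dagger=1$. Conversely, if $ff^\dagger=1$, then $b_X(f^\dagger z,f^\dagger z')=b_Z(z,z')$. So $f^\dagger$ is an isometry onto its image $(\ker f)^\perp$, and $f$ restricts to its inverse.

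In the symplectic case, $v_{G\circ f}=f^\dagger v_G$ for every function $G$ on $Z$. Hence

$$
\{G\circ f,H\circ f\}=b_Z(v_G,ff^\dagger v_H).
$$

This equals $b_Z(v_G,v_H)$ for all $G,H$ exactly when $ff^\dagger=1$. ∎

Call such maps *admissible*. They are submersions. They include the identities, and they are closed under composition because $(kf)^\dagger=f^\dagger k^\dagger$.

### 2.3 Gluing

**Lemma 2.** *Let $f:X\to Z$ and $h:Y\to Z$ be admissible surjections. Then the tensor $b_P$ in (1) is Riemannian, respectively symplectic, and $\pi_X,\pi_Y$ are admissible.*

*Proof.* Fix a point of $P$. Its tangent vectors are the pairs $(x,y)$ with $fx=hy$. Since $hh^\dagger=1$, the pair

$$
s(x)=(x,\;h^\dagger fx)
$$

is tangent to $P$ for every $x$. For any tangent vector $(x',y')$,

$$
b_P\big(s(x),(x',y')\big)=b_X(x,x')+b_Z(fx,hy')-b_Z(fx,fx')=b_X(x,x'). \tag{3}
$$

If $(x',y')$ lies in the kernel of $b_P$, then (3) forces $x'=0$. Exchanging $X$ and $Y$ gives $y'=0$. So $b_P$ is nondegenerate.

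Now (3) says that $s=\pi_X^\dagger$. Since $\pi_Xs=1$, the map $\pi_X$ is admissible. By symmetry, so is $\pi_Y$.

In the symplectic case $b_P$ is closed by (1). In the Riemannian case $h$ does not increase lengths, so

$$
b_P\big((x,y),(x,y)\big)=|x|^2+|y|^2-|hy|^2\ge0.
$$

Being also nondegenerate, $b_P$ is positive definite. ∎

The legs of a composite are obtained by composing $\pi_X$ and $\pi_Y$ with the outer legs of the factors. By Lemmas 1 and 2, LagSy and HamSy are therefore closed under composition. They contain the identities of their objects. This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1 Functoriality

Let $(g,V)$ be any decoration of Lagrangian type on $M$, and let $\tau:TM\to M$ be the projection. Define a 1-form and a function on $TM$ by

$$
\theta_g(\xi)=g(v,T\tau\,\xi)\quad\text{for }\xi\in T_v(TM),\qquad E(v)=\tfrac12g(v,v)+V(\tau v).
$$

Then $\Lambda(g,V)=(-d\theta_g,E)$ is a decoration of Hamiltonian type on $TM$.

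The operation $\Lambda$ is additive in $(g,V)$. It is also natural: for every smooth map $\varphi:N\to M$, the relation $\tau\circ T\varphi=\varphi\circ\tau$ gives

$$
\Lambda(\varphi^*a)=(T\varphi)^*\Lambda(a).
$$

Applying $\Lambda$ to (1) therefore yields

$$
\Lambda a_P=(T\pi_X)^*\Lambda a_X+(T\pi_Y)^*\Lambda a_Y-(T\pi_Z)^*\Lambda a_Z. \tag{4}
$$

Send each decorated manifold $(M,a)$ to $(TM,\Lambda a)$, and each leg $f$ to $Tf$. This respects isomorphisms of spans by naturality, and it sends identities to identities. By (2) and (4), it preserves composition. So it is a functor $\mathbf L\to\mathbf H$.

When $g$ is Riemannian, $\flat:TM\to T^*M$ is a diffeomorphism, and the definitions give

$$
\flat^*\lambda=\theta_g,\qquad H\circ\flat=E,\qquad Kf\circ\flat=\flat\circ Tf .
$$

Thus $\mathscr L$ is the restriction of this functor to LagSy, with each $TM$ identified with $T^*M$ by the decoration-preserving diffeomorphism $\flat$. Hence $\mathscr L$ is a functor. Explicitly, the isomorphism comparing the two composites is

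$$
(K\pi_X,K\pi_Y):T^*P\longrightarrow T^*X\times_{T^*Z}T^*Y.
$$

The apex and feet of every value are cotangent bundles with their canonical symplectic forms. This proves part 1.

### 3.2 Paths of motion

In cotangent coordinates $H=\frac12g^{ij}p_ip_j+V$, and Hamilton's equations for a curve $c=(q,p)$ are

$$
\dot q^i=g^{ij}p_j,\qquad \dot p_k=-\tfrac12(\partial_kg^{ij})p_ip_j-\partial_kV .
$$

The first says exactly that $c=\flat\dot\gamma$, where $\gamma=\pi\circ c$. Given the first, the identity $\partial_k(g^{-1})=-g^{-1}(\partial_kg)g^{-1}$ turns the second into

$$
\frac{d}{dt}\big(g_{kj}\dot q^j\big)=\tfrac12(\partial_kg_{ij})\dot q^i\dot q^j-\partial_kV .
$$

This is the Euler–Lagrange equation for $\gamma$, which proves part 2.

### 3.3 When the legs are Poisson

For a vector field $u$ on $X$, let $\widehat u$ be the function $\eta\mapsto\eta(u)$ on $T^*X$. Regard functions $\alpha,\beta$ on $X$ as functions on $T^*X$. In coordinates $\widehat u=u^ip_i$, so the canonical bracket satisfies

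$$
\{\alpha,\beta\}=0,\qquad \{\alpha,\widehat u\}=u(\alpha),\qquad \{\widehat u,\widehat w\}=-\widehat{[u,w]}.
$$

Let $f:X\to Z$ be a Riemannian submersion. Choose local coordinates $q^i$ on $Z$, and let $e_i=f^\dagger\partial_i$ be the horizontal lifts of the coordinate fields. For $\eta\in T^*X$,

$$
(Kf(\eta))(\partial_i)=g_Z(Tf\,\sharp\eta,\partial_i)=g_X(\sharp\eta,e_i)=\eta(e_i).
$$

So $Kf$ pulls the coordinates $q^i,p_i$ of $T^*Z$ back to $q^i\circ f$ and $\widehat e_i$. Their brackets are

$$
\{q^i\circ f,q^j\circ f\}=0,\qquad \{q^i\circ f,\widehat e_j\}=\delta^i_j,\qquad \{\widehat e_i,\widehat e_j\}=-\widehat{[e_i,e_j]}.
$$

By the chain rule, a map is Poisson exactly when it preserves the brackets of coordinate functions. Hence $Kf$ is Poisson exactly when all $[e_i,e_j]$ vanish.

The fields $e_i$ form a local frame of the horizontal distribution. Each $[e_i,e_j]$ is vertical, because it projects to $[\partial_i,\partial_j]=0$. So these brackets all vanish exactly when $f$ is flat.

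The systems with flat legs are therefore the preimage of the subcategory HamSy under the functor $\mathscr L$. They form a subcategory, and it contains every object because identity maps are flat. This proves part 3 and completes the proof of Theorem B. ∎

## 4. Proof of Theorem C

We use standard facts about characteristic classes [MS] and the following result.

**Bott's vanishing theorem** [Bo]. *If $D\subset TN$ is an involutive subbundle of codimension $r$, then every homogeneous polynomial in the Pontryagin classes of $TN/D$ of cohomological degree greater than $2r$ vanishes in $H^*(N;\mathbb R)$.*

Let $Z=\mathbb{CP}^6$. Let $\ell$ be the hyperplane line bundle, viewed as a real plane bundle, and let $t\in H^2(Z;\mathbb Z)$ be its Euler class. Then $t$ generates $H^2(Z;\mathbb Z)$, and in real cohomology

$$
p_1(TZ)=7t^2,\qquad p_1(\ell)=t^2,\qquad t^6\neq0.
$$

Let $X\to Z$ be the unit sphere bundle of $\ell\oplus\mathbb R$, with fibre $S^2$. Choose a complement to the vertical bundle, give it the metric lifted from $Z$, and declare it orthogonal to the fibres. This makes $X\to Z$ a Riemannian submersion.

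Suppose $\Phi:T^*X\to T^*Z$ is Poisson for some symplectic forms. By Lemma 1,

$$
T(T^*X)=\nu\oplus D,\qquad \nu=\ker T\Phi,\qquad D=\operatorname{im}\Phi^\dagger\cong\Phi^*T(T^*Z). \tag{5}
$$

The bundle $\nu$ has rank $28-24=4$. The bundle $D$ is spanned by the Hamiltonian fields $v_{G\circ\Phi}$. It is involutive because

$$
[v_{G\circ\Phi},v_{H\circ\Phi}]=-v_{\{G,H\}\circ\Phi}.
$$

Since $12>2\cdot4$, Bott's theorem gives $p_1(\nu)^3=0$.

On the other hand, the section $z\mapsto(0,1)$ of $X\to Z$ has normal bundle $\ell$. Let $j:Z\to T^*X$ be this section followed by the zero section. For every manifold $M$ we have $T(T^*M)\cong\pi^*(TM\oplus TM)$, so

$$
j^*p_1\big(T(T^*X)\big)=2(7t^2+t^2)=16t^2 .
$$

The map $\pi\circ\Phi\circ j:Z\to Z$ pulls $t$ back to $mt$ for some integer $m$. Hence $j^*p_1(D)=14m^2t^2$, and (5) gives

$$
j^*p_1(\nu)^3=(16-14m^2)^3\,t^6 .
$$

This is nonzero for every integer $m$, a contradiction.

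Thus no system in HamSy has apex $T^*X$ and a foot $T^*Z$. But $Z\leftarrow X\to\mathrm{pt}$, with zero potentials, is a system in LagSy. This proves Theorem C. ∎
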